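# Optimal prediction of the dissolution kinetics of silicate glasses when the mechanism is unknown

Claude

*Autonomous unpublished manuscript*

## Abstract

Neural networks fit measured dissolution rates of silicate glasses well, but test scores do not bound their error at a new pH or composition. Here, we determine how accurately any learning method can predict the rate when dissolution follows an unknown steady-state reaction network of arbitrary size, with bounded reaction orders and linear free-energy relations. We prove that the possible log-rates form a convex set, which along the pH axis is exactly a set of one-hidden-layer sigmoid networks. Given exact rates at $m$ pH values, an explicit network of $m-1$ neurons is the best possible predictor, and its worst-case error has a closed form. Given $n$ noisy measurements on a grid in $d$ inputs, the optimal mean-squared error is of order $(\ln n)^d/n$, with a constant set by the volume of the set of reaction orders. Outside the measured pH window, it is $n^{-\omega}$ up to logarithms, for an explicit exponent $\omega$ that decays exponentially with distance. The work is theoretical, and no new fit to data is reported.

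## Introduction

The durability of silicate glasses in water governs their use as waste forms, biomaterials and containers. It depends on composition and pH through many competing surface reactions, most of which cannot be observed separately. This has made machine learning attractive.

Krishnan *et al.* [1] compared four families of methods on sodium aluminosilicate glasses. A network with ten sigmoid neurons performed best, with a test mean-squared error (MSE) of 0.027 in $\log_{10}$ units, against 0.314 for a random forest. They also credited the network with an ability to extrapolate. Later studies improved transferability through topological descriptors [2] and treated nuclear waste glasses [3]. Recently, Mannan *et al.* [4] added text embeddings of test conditions and reached $R^2=0.784$ on two unseen glasses. All of this evidence is empirical. It neither bounds the error at unmeasured conditions nor shows whether a better method exists.

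Several relevant tools have been developed elsewhere. Reaction networks can be treated as circuits [5], and structural bounds on their first logarithmic derivatives are known [6]. The analytic dependence of a circuit or composite on its components is classical and has long been used to derive bounds [7,8]. So is the construction of a geometric mean by circuits [9]. For *prescribed* classes of analytic functions, there are theories of optimal recovery [10], efficient estimation [11] and ill-conditioned extrapolation [12].

Here, we identify the class of functions that the kinetics imposes and solve the prediction problem for it. The central point is that actual reaction networks attain the limits set by analyticity, in any number of inputs. We thereby obtain explicit predictors together with proofs that no other method can do better. To our knowledge, these are the first such guarantees for dissolution kinetics. The one-variable function theory and the statistical techniques are taken from Refs. [7–13].

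## Methodology

### Kinetic model

A *mechanism* is a finite connected graph. Its vertices are the states of a surface silicon site, and its edges are elementary steps. Two vertices are terminals: the intact site and dissolved silica. We make two assumptions.

**(A1)** Dissolution is surface-controlled and at steady state. The steps are first order in the surface species, and their rate constants obey detailed balance. The population of intact sites is fixed.

Let $\pi_i$ be the population of state $i$ in equilibrium with the intact site, and let $p_i$ be its actual population divided by $\pi_i$. The net flux along $e=(i,j)$ is $\gamma_e(p_i-p_j)$, where $\gamma_e=\pi_ik_{ij}=\pi_jk_{ji}$. The steady-state equations are therefore Kirchhoff's equations. Far from saturation, $p=1$ at the intact site and $p=0$ at dissolved silica. The rate $J$ is then the effective conductance between the terminals.

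**(A2)** In terms of the inputs $z\in\mathbb R^d$,

$$\ln\gamma_e(z)=a_e+\theta_e\cdot z,\qquad \theta_e\in K. \tag{1}$$

The set $K$ is known, compact and convex, has nonempty interior, and satisfies $K=-K$. If the slopes lie in $\theta_0+K$ instead, one subtracts $\theta_0\cdot z$ from $\ln J$.

For pH and other log-activities, Eq. 1 is the mass-action law. For composition, it is a linear free-energy relation, such as that proposed for the number of constraints per atom [14]. The graph, its size, and all $a_e$ and $\theta_e$ are unknown. For example, the usual sum of acid, neutral and base rate terms is a graph of three parallel edges.

### Inputs and outputs

The output is $f=\ln J$. Let $\mathcal F$ be the closure of the set of all such outputs under locally uniform convergence. We write $|K|$ for the volume of $K$ and set

$$h(y)=\max_{\theta\in K}\theta\cdot y,\qquad \|\xi\|=\min\{\lambda\ge0:\xi\in\lambda K\}.$$

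We single out one coordinate, $z=(u,z')$, scaled so that $|\theta_1|\le1$ on $K$, and we assume $(1,0,\dots,0)\in K$. A *line* is a set with $z'$ fixed. For proton orders in $[-\nu,\nu]$, we take $u=\nu\ln10\,(\mathrm{pH}-\mathrm{pH}_0)$, and a line corresponds to one glass. If $K$ is a box, any input can serve as $u$, so the results on lines also apply to composition series.

### Machine learning methodology

*(i) Risk.* The data are $Y_j=f(z_j)+\sigma\varepsilon_j$, with independent standard normal $\varepsilon_j$. At a target $z_0$, the optimal risk is

$$\mathcal R=\inf_{\hat f}\ \sup_{f\in\mathcal F}\ \mathbb E\,(\hat f-f(z_0))^2 .$$

The infimum covers every predictor, including neural networks of any depth.

We use the following theorem of Donoho [13]. Suppose that the possible vectors $(f(z_0),\dots,f(z_n))$ form a closed convex set, and that

$$\Omega=\sup\Big\{|f(z_0)-\tilde f(z_0)|:\ \sum_{j\ge1}(f(z_j)-\tilde f(z_j))^2\le\sigma^2\Big\} \tag{2}$$

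is finite. Then the optimal worst-case MSE among predictors affine in the $Y_j$ is at most $1.25\,\mathcal R$, and is also at most $\Omega^2$.

*(ii) Sigmoid networks.* Let $\mathcal H$ consist of the functions

$$g(u)=b+\frac12\int_{\mathbb R}\varphi(v)\,[\tanh(u-v)+\tanh v]\,dv,\qquad b\in\mathbb R,\quad -1\le\varphi\le1. \tag{3}$$

These are infinitely wide networks with one hidden layer and bounded output weights.

Equivalently, $\mathcal H$ consists of the holomorphic functions on the strip $S=\{|\operatorname{Im}u|<\pi/2\}$ that are real on $\mathbb R$ and satisfy $|\operatorname{Im}g|\le\pi/2$. Indeed, $\pi^{-1}\operatorname{Im}\tanh(u-v)$ is the Poisson kernel for the upper edge of the upper half of $S$. Eq. 3 is thus the Poisson representation of $\operatorname{Im}g$, with $\varphi(v)=(2/\pi)\operatorname{Im}g(v+i\pi/2)$. Since $\varphi=1$ gives $g=b+u$, positivity of the kernel also yields $|\operatorname{Im}g|\le|\operatorname{Im}u|$.

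## Results

### (i) The set of possible rate laws

**Theorem 1.**

(a) Every $f\in\mathcal F$ extends holomorphically to the tube $\{z+iy:h(y)<\pi/2\}$, where $|\operatorname{Im}f|\le h(y)$.

(b) $\mathcal F$ is convex.

(c) If $g\in\mathcal H$ and $\theta\in K$, then $g(\theta\cdot z)\in\mathcal F$. The restrictions of $\mathcal F$ to any line are exactly $\mathcal H$.

*Proof.* (a) At $z+iy$, each $\gamma_e$ lies in the sector $|\arg\gamma|\le h(y)<\pi/2$. The form $\sum_e\gamma_e|p_i-p_j|^2$ therefore has positive real part for every nonzero $p$ that vanishes at the terminals. Hence Kirchhoff's equations have a unique solution, which is holomorphic in the inputs.

Multiplying the equation at vertex $i$ by $\bar p_i$ and summing gives

$$J=\sum_e\gamma_e|p_i-p_j|^2 .$$

Thus $J$ is nonzero and lies in the same sector, and its principal logarithm is the required extension. The property passes to limits by Montel's theorem.

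(b) Let $A_0$ and $B_0$ be the rates of two mechanisms, and define

$$A_{k+1}=\frac{A_k+B_k}{2},\qquad B_{k+1}=\frac{2A_kB_k}{A_k+B_k}.$$

These are the rates of the parallel and series connections, rescaled by shifting all the $a_e$. Their slopes remain in $K$. The product $A_kB_k$ is constant, and $|A_k-B_k|$ is at least halved at each step. So $A_k\to\sqrt{A_0B_0}$ locally uniformly. The closed set $\mathcal F$ therefore contains midpoints and is convex.

(c) Put $x=e^{2u}$ and $P(x)=e^{g(u)+u}$. This function is holomorphic off $(-\infty,0]$ and positive on $(0,\infty)$. Because $|\operatorname{Im}g|\le|\operatorname{Im}u|$, it has $\operatorname{Im}P\ge0$ in the upper half-plane. Every such function has the form [8, Ch. 6]

$$P(x)=\mu_0+\mu_\infty x+\int_{(0,\infty)}\frac{x}{x+s}\,d\mu(s),$$

where $\mu_0,\mu_\infty\ge0$ and $\mu$ is a positive measure with $\int(1+s)^{-1}d\mu<\infty$. Therefore

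$$e^{g(u)}=\mu_0e^{-u}+\mu_\infty e^{u}+\int\frac{d\mu(s)}{e^{u}+se^{-u}}. \tag{4}$$

The integrand is the rate of two steps in series, with conductances $e^{-u}$ and $e^u/s$. Approximating $\mu$ by finitely many atoms gives parallel arrangements of such pathways, and the convergence is locally uniform. Setting $u=\theta\cdot z$ gives slopes $\pm\theta\in K$, which proves the first claim. The second follows from (a) and the choice $\theta=(1,0,\dots,0)$. ∎

The sigmoid architecture of Ref. [1] is thus more than a convenient approximator. Along the pH axis, its bounded-weight version in Eq. 3 describes the possible rate laws exactly.

### (ii) Prediction from an arbitrary data set

**Theorem 2.** For any finite set of measurements and any target, the optimal worst-case MSE among predictors affine in the measured log-rates is at most $1.25\,\mathcal R$. If the data and target lie on one line, the best affine predictor is $\sum_jw_jY_j$, where $w$ minimizes the convex function

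$$\frac14\left(\int_{\mathbb R}|k(v)|\,dv\right)^2+\sigma^2\sum_jw_j^2,\qquad k(v)=\tanh(u-v)-\sum_jw_j\tanh(u_j-v), \tag{5}$$

subject to $\sum_jw_j=1$. Here $u$ is the target, and the minimum is the worst-case MSE of this predictor.

*Proof.* Differentiating the bound of Theorem 1(a) at $y=0$ gives $\nabla f\in K$. The functions in $\mathcal F$ are therefore uniformly Lipschitz. It follows that $\Omega$ is finite and, by the Arzelà–Ascoli theorem, that the set of value vectors is closed. This set is convex by Theorem 1(b), so Donoho's theorem applies.

On a line, the class is $\mathcal H$. It contains all constants, which forces $\sum_jw_j=1$. It is also symmetric, so a zero intercept is optimal. By Eq. 3, the bias has magnitude $\frac12|\int\varphi k\,dv|$, which is largest for $\varphi=\operatorname{sign}k$. Adding the variance gives Eq. 5. ∎

These predictors are linear in the *measured values*, but nonlinear in pH and composition. The theorem is therefore consistent with the failure of linear regression in Ref. [1].

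### (iii) The optimal artificial neural network

Suppose that $f$ is measured without noise at $u_1<\dots<u_m$ on the line of the target. Any number of other lines may be measured at the same values of $u$. Define $v_1,\dots,v_{m-1}$ by

$$\sum_{j=1}^m\arctan e^{u_j-v_l}=\frac{l\pi}{2}. \tag{6}$$

The left side decreases strictly from $m\pi/2$ to $0$ as $v_l$ increases, so these numbers exist and are distinct.

**Theorem 3.** There is a unique network

$$\hat f(u)=b_0+\sum_{l=1}^{m-1}b_l\tanh(u-v_l)$$

that matches the $m$ values on the target line. For every $f\in\mathcal F$ and every real $u$, its error is at most

$$E(u)=\ln\frac{1+|B(u)|}{1-|B(u)|},\qquad B(u)=\prod_{j=1}^m\tanh\frac{u-u_j}{2}. \tag{7}$$

At no $u$ does any predictor have a smaller worst-case error.

*Proof.* Put $x=e^{2u}$, $x_j=e^{2u_j}$, $s=e^{2v}$ and $s_l=e^{2v_l}$. Then $\tanh(u-v)=1-2s/(x+s)$. The networks in question are thus the ratios of a polynomial of degree at most $m-1$ to $\prod_l(x+s_l)$. Interpolation at $m$ points is unique and gives $\hat f(u)=\sum_jw_jf(u_j)$, with $\sum_jw_j=1$.

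For these weights, $k(v)$ in Eq. 5 is the interpolation residual of $1-2s/(x+s)$. As a function of $x$, it has denominator $(x+s)\prod_l(x+s_l)$ and a numerator of degree at most $m$ that vanishes at every $x_j$. Its residue at $x=-s$ is $-2s$. These facts determine it:

$$k(v)=\frac{2s}{x+s}\prod_{j=1}^m\frac{x-x_j}{s+x_j}\prod_{l=1}^{m-1}\frac{s-s_l}{x+s_l}.$$

Unless $u$ is a measured point, $k$ changes sign exactly at the $v_l$. By Eq. 3, the error is at most $\frac12\int|k|\,dv$.

Now let $g_*=\ln[(1+B)/(1-B)]$. Since $|B|<1$ on $S$, we have $g_*\in\mathcal H$. On the upper edge of $S$,

$$B(v+i\pi/2)=e^{iA(v)},\qquad A(v)=2\sum_j\arctan e^{u_j-v}.$$

The weight function of $g_*$ is therefore $\varphi_*=\operatorname{sign}\sin A$. By Eq. 6, it also changes sign exactly at the $v_l$, so $\varphi_*k$ has constant sign. Since $g_*$ vanishes at every $u_j$, its interpolant is zero. Hence

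$$\tfrac12\int|k|\,dv=\Big|\tfrac12\int\varphi_*k\,dv\Big|=|g_*(u)|=E(u).$$

Finally, both $g_*(u)$ and $-g_*(u)$ belong to $\mathcal F$ by Theorem 1(c). They give identical data on every line and differ by $2E(u)$ at the target. Any predictor errs by at least $E(u)$ on one of them. ∎

The hidden layer depends only on the pH values chosen, and training reduces to one linear system. The two extremal rate laws also come from finite mechanisms. Indeed, $B(u+i\pi)=1/B(u)$, so $e^{\pm g_*+u}$ is rational in $x$, and the measure in Eq. 4 has finitely many atoms.

Table 1 evaluates Eq. 7 for the nominal pH values of Ref. [1]. The values of $\nu$ are illustrative.

**Table 1.** Optimal worst-case error $E/\ln10$, in decades of rate, given exact measurements at pH 1, 2, 4, 6.4, 9 and 12.

| Proton orders | pH 3 | pH 5 | pH 10.5 | pH 13 |
|---|---|---|---|---|
| $[-1/2,\,1/2]$ | 0.19 | 0.28 | 0.45 | 0.49 |
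| $[-1,\,1]$ | 0.68 | 0.85 | 1.20 | 1.00 |

For $\nu=1/2$, measuring at the twelve integer pH values from 1 to 12 lowers $|B|$ at pH 10.5 from 0.478 to 0.032. The guaranteed error then falls from 0.45 to 0.028 decades. A bound on the slope alone would give 0.75 and 0.25 decades.

### (iv) Learning composition and pH together

Suppose that one noisy measurement is made at each point of the grid $\delta\mathbb Z^d$ in a fixed bounded region. The region contains the Euclidean ball of radius $R$ about the target. Let $\rho=\delta^{-d}$ be the sampling density, and let $\ell=\max\{|y|:h(y)\le\pi/2\}$.

**Theorem 4.** For $\sigma>0$, as $\rho\to\infty$,

$$1-o(1)\ \le\ \frac{\mathcal R}{\sigma^2|K|\,\rho^{-1}\big(\ln\rho/2\pi^2\big)^d}\ \le\ \Big(1+\frac{\ell^2}{R^2}\Big)^d+o(1). \tag{8}$$

The order $(\ln n)^d/n$ is therefore exact for every $R$, and the two constants agree in the limit of a wide region. For pH alone, with $\nu=1/2$ and a target at the center of the range 1–12, they differ by about 6%.

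*Proof.* We adapt the band-limited construction of Ref. [11]. Translate the target to $0$, which shifts the grid, and fix $0<\eta<1$. Define

$$\psi(z)=(2\pi)^{-d}\int_{\Lambda K}\cos(\xi\cdot z)\,d\xi,\qquad N=\psi(0)=\frac{\Lambda^d|K|}{(2\pi)^d}.$$

We will take $\Lambda$ proportional to $\ln\rho$. For large $\rho$, the sets $\Lambda K+2\pi\mathbf k/\delta$ with $\mathbf k\in\mathbb Z^d$ are then disjoint. Parseval's identity for Fourier series gives, over the infinite grid,

$$\sum_j\psi(z_j)^2=\rho N. \tag{9}$$

*Lower bound.* For $\lambda>0$, the function $\pi\cos(\lambda u)/[2\sinh(\pi\lambda/2)]$ belongs to $\mathcal H$, and its amplitude exceeds $e^{-\pi\lambda/2}$. Write $\xi=\lambda\theta$ with $\lambda=\|\xi\|$ and $\theta\in K$. Theorem 1(c) then shows that $\alpha\cos(\xi\cdot z)\in\mathcal F$ whenever $\xi\in\Lambda K$ and $|\alpha|\le\tau=e^{-\pi\Lambda/2}$. Averaging over $\xi$ and using Theorem 1(b), we obtain $\alpha\psi/N\in\mathcal F$.

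The value of this function at the target is $\alpha$. By Eq. 9, the Fisher information for $\alpha$ is at most $\rho/(\sigma^2N)$. The prior $\tau^{-1}\cos^2(\pi\alpha/2\tau)$ on $[-\tau,\tau]$ has information $\pi^2/\tau^2$. The van Trees inequality [15] bounds the Bayes risk below by the reciprocal of the total information, so

$$\mathcal R\ge\Big(\frac{\rho}{\sigma^2N}+\frac{\pi^2}{\tau^2}\Big)^{-1}.$$

Choose $\Lambda=(1-\eta)\ln\rho/\pi$. Then $\tau^{-2}=\rho^{1-\eta}=o(\rho/N)$, and $\mathcal R\ge(1-o(1))\sigma^2N/\rho$. Letting $\eta\to0$ gives the left side of Eq. 8.

*Upper bound.* Choose

$$\beta=\frac{(1+\eta)\ln\rho}{R^2},\qquad \Lambda=\frac{1+\eta}{1-\eta}\Big(1+\frac{\ell^2}{R^2}\Big)\frac{\ln\rho}{\pi},\qquad W(z)=e^{-\beta z\cdot z/2}.$$

Set $w_j=\delta^d\psi(z_j)W(z_j)$ for $|z_j|\le R$, and $w_j=0$ otherwise. The predictor is $\sum_jw_jY_j/\sum_jw_j$.

Let $g$ be either $(f-f(0))W$ or $W$. Below, $C$ denotes constants independent of $f$ and $\rho$. A bound on the imaginary part of a holomorphic function bounds its derivatives in the interior, by the Borel–Carathéodory and Cauchy inequalities. Theorem 1(a) thus gives

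$$|f(z+iy)-f(0)|\le C(1+|z|)\qquad\text{for } h(y)\le(1-\eta)\pi/2 .$$

For each $\xi$, duality provides such a $y$ with $\xi\cdot y=-(1-\eta)\pi\|\xi\|/2$. Shifting the contour of $\hat g(\xi)=\int g(z)e^{-i\xi\cdot z}dz$ by $iy$ gives, for $\beta\ge1$,

$$|\hat g(\xi)|\le C\,e^{\beta\ell^2/2}\,e^{-(1-\eta)\pi\|\xi\|/2}.$$

By Poisson summation, $\delta^d\sum_j\psi(z_j)g(z_j)$ is a sum of the terms $(2\pi)^{-d}\int_{\Lambda K+2\pi\mathbf k/\delta}\hat g$. Each carries a factor of modulus one, which equals $1$ for $\mathbf k=0$. The domains are disjoint and $g(0)=(2\pi)^{-d}\int\hat g$. Therefore

$$\Big|\delta^d\sum_j\psi(z_j)g(z_j)-g(0)\Big|\le\frac{2}{(2\pi)^d}\int_{\|\xi\|>\Lambda}|\hat g|\le C\Lambda^{d-1}\rho^{-(1+\eta)/2}.$$

We also have $|\psi|\le N$, and $W(z)\le e^{-(\beta-1)R^2/2}e^{-|z|^2/2}$ for $|z|>R$. The terms with $|z_j|>R$ thus contribute at most $CN\rho^{-(1+\eta)/2}$.

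Taking $g=W$ shows that $\sum_jw_j\to1$. Taking $g=(f-f(0))W$ shows that the squared bias is $o(1/\rho)$, uniformly in $f$. By Eq. 9, the variance is at most $(1+o(1))\sigma^2N/\rho$. Letting $\eta\to0$ completes the proof. ∎

**Comparison with forests.** Averaging with nonnegative weights cannot reach this rate, for the usual reason that such weights cannot cancel curvature. Consider $\sum_jw_jY_j$, where $w_j\ge0$, $\sum_jw_j=1$, and the weights are independent of the noise in the averaged values. This covers nearest-neighbor rules and forests whose splits are chosen on separate data.

For small $\kappa>0$, Theorem 1 shows that $f=d^{-1}\sum_i\ln\cosh(\kappa z^{(i)})$ belongs to $\mathcal F$, where $z^{(i)}$ are the coordinates of $z$. It satisfies $f\ge c\min(|z|^2,1)$ for some $c>0$. Condition on the weights and let $b$ be the bias. If $b<c/2$, Markov's inequality places at least half the weight in $|z|^2\le2b/c$, a ball with at most $C(1+\rho b^{d/2})$ grid points. By the Cauchy–Schwarz inequality, the MSE is at least

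$$b^2+\frac{\sigma^2}{4C(1+\rho b^{d/2})}\ \ge\ c'\rho^{-4/(d+4)}.$$

The last bound is immediate if $b\ge c/2$. This polynomial gap is consistent with the ranking found in Ref. [1], although forests that reuse their data for splitting are not covered.

### (v) Extrapolation

Suppose that $n$ noisy measurements may be placed anywhere in the window $|u|\le a$, at any compositions. The target has $u=a+t$, with $t>0$. Let $\mathcal R_n$ be the optimal risk under the best placement, and define

$$\omega=\frac{I(t)}{I(0)},\qquad I(t)=\int_t^\infty\frac{dx}{\sqrt{\sinh x\,\sinh(x+2a)}}.$$

**Theorem 5.** For $\sigma>0$, there are constants $c,C>0$, depending only on $a$, $t$ and $\sigma$, such that for large $n$

$$c\,n^{-\omega}\le\mathcal R_n\le C\Big(\frac{(\ln n)^3}{n}\Big)^{\omega}. \tag{10}$$

Moreover, $\omega\le\frac2\pi\arcsin e^{-t}$, with equality in the limit $a\to\infty$.

*Proof.* The Schwarz–Christoffel integral

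$$\Psi(u)=\int_u^{+\infty}(\sinh^2v-\sinh^2a)^{-1/2}\,dv$$

maps the upper half of $S$ onto a rectangle. Its real part is $I(0)$ on $[-a,a]$ and $0$ on the upper edge. Its imaginary part is zero on $(a,\infty)$ and a nonzero constant on $(-\infty,-a)$. Also, $\Psi(a+t)=I(t)$.

Choose $\kappa>0$ so that this constant equals $\pm\pi/\kappa$. By reflection, $\Phi=e^{-\kappa\Psi}$ is holomorphic on $S\setminus[-a,a]$. With $q=e^{-\kappa I(0)}$, it satisfies $q\le|\Phi|\le1$. Further, $|\Phi|=q$ on the slit, $|\Phi|=1$ on the edges, and $\Phi(a+t)=q^\omega$. Thus $\omega$ is the harmonic measure of the slit at the target.

Extending the slit to the left increases this measure. Letting $a\to\infty$ at fixed $t$ turns the integrand of $I$ into a multiple of $(e^{2x}-1)^{-1/2}$, whose integral from $t$ is $\arcsin e^{-t}$. This proves the last assertion.

*Lower bound.* For an integer $k\ge1$, let

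$$G=\tfrac12\big[\Phi^k+(q^2/\Phi)^k\big].$$

On the slit, $q^2/\Phi=\bar\Phi$, so the two boundary values of $G$ are real and equal. Hence $G$ is holomorphic on all of $S$. It is real on $\mathbb R$ and satisfies $|G|\le1$, so $\pm G(u)\in\mathcal F$ by Theorem 1(c).

We have $|G|\le q^k$ in the window and $G(a+t)\ge q^{k\omega}/2$. Take the least $k$ with $q^k\le n^{-1/2}$. For any placement, the Kullback–Leibler divergence between the data under $G$ and $-G$ is at most $2/\sigma^2$. Every test between them then has a maximal error probability of at least $\frac14e^{-2/\sigma^2}$ [15, Theorem 2.2]. Therefore

$$\mathcal R_n\ge\tfrac14e^{-2/\sigma^2}G(a+t)^2\ge c\,n^{-\omega}.$$

*Upper bound.* On the target line, take $M=\lceil C_1\ln n\rceil$ Chebyshev points in $[-a,a]$, and measure each $\lfloor n/M\rfloor$ times. Let $g$ be a difference of two members of $\mathcal H$ that satisfies the constraint in Eq. 2. Then $|g|\le\sigma\sqrt{2M/n}$ at these points.

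Since $|\operatorname{Im}g|\le\pi$ on $S$, the function $g$ is uniformly bounded on a fixed closed ellipse in $S$ with foci $\pm a$. Its Chebyshev interpolation error therefore decays geometrically in $M$, and the Lebesgue constant is $O(\ln M)$ [16, Chs. 8 and 15]. For large enough $C_1$, it follows that

$$|g|\le\epsilon=C(\ln n)^{3/2}n^{-1/2}\quad\text{on }[-a,a].$$

The function $\tanh(g/4)$ is bounded by $1$ on $S$ and by $\epsilon$ on the slit. The maximum principle, in the form of the two-constants theorem, gives $|\tanh(g(a+t)/4)|\le\epsilon^\omega$. Thus $\Omega\le C\epsilon^\omega$, and Donoho's bound $\mathcal R_n\le\Omega^2$ completes the proof. ∎

For a target $\Delta$ pH units outside the window, the theorem gives

$$\omega\le\frac2\pi\arcsin10^{-\nu\Delta}.$$

One pH unit outside, $\omega\le0.205$ for $\nu=1/2$ and $\omega\le0.064$ for $\nu=1$. At these rates, halving the root-mean-square error takes at least about $900$ times and $10^9$ times more data, respectively. Well inside the window, it takes about four times more.

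## Discussion

These results sharpen both conclusions of Ref. [1]. The success of the sigmoid network has a kinetic explanation, and its trained form can be replaced by an explicit one with an optimal error bar. The claim about extrapolation, however, needs a quantitative limit. Theorem 5 holds for every architecture, and the rate laws that enforce it are themselves limits of reaction networks.

Every entry of Table 1 exceeds the test error of $\sqrt{0.027}\approx0.16$ decades reported in Ref. [1]. There is no contradiction, because a random split tests the model at essentially the pH values on which it was trained. That score cannot serve as a guarantee between those values. Under (A1) and (A2), measuring more glasses at the same pH values does not improve the guarantee, whereas adding pH values does.

The assumptions can be relaxed in two ways. First, suppose that each $\ln\gamma_e$ deviates from Eq. 1 by at most $\eta$ at the data and the target. Effective conductance is increasing and homogeneous of degree one in the $\gamma_e$. So $f$ also deviates by at most $\eta$, whatever the size of the network. The error of a predictor with weights $w_j$ then grows by at most $\eta(1+\sum_j|w_j|)$.

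Second, the intact sites may be shared among several protonation states in rapid equilibrium. The rate then becomes $J/Z$, where $Z$ is a sum of terms of the form in Eq. 1. Its logarithm is a difference of two members of $\mathcal F$, so Theorem 1(a) holds with the bound doubled. The error of the network in Theorem 3 at most doubles. Theorems 4 and 5 hold unchanged, with $\tanh(g/8)$ used in the last proof.

The limitations are as follows. The model excludes transport through alteration layers, time-dependent rates, and strongly populated intermediates outside rapid equilibrium. The set $K$ must be supplied from chemical knowledge, and Eq. 1 is a hypothesis as far as composition is concerned. Optimality refers to the worst case, so further knowledge of a particular glass family can reduce the error. Finally, we have not tested these predictors on measurements, and we do not claim a better empirical score than Refs. [1–4].

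## Conclusions

For steady-state dissolution through an unknown reaction network, the attainable prediction accuracy is set by the range of reaction orders and the placement of the measurements. The bounds do not depend on the number of steps. An affine predictor is always within a factor of 1.25 of the optimal worst-case MSE, and an explicit sigmoid network is exactly optimal for noise-free pH series. With noise, the optimal MSE is of order $(\ln n)^d/n$ inside the sampled region. Beyond the pH window, it slows to $n^{-\omega}$ up to logarithms. Eq. 7 gives the guaranteed interpolation error of a proposed set of pH values before any glass is leached.
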